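\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\ol}{\overline}
\newcommand{\uph}{\upharpoonright}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Com}{Com}
\newcommand{\gind}{\widetilde{\ind}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
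\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Generalized Index Beyond the Discrete Spectrum]{The Generalized Index of Dirichlet-to-Neumann Maps and Weyl--Titchmarsh Functions Beyond the Discrete Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrndt, Gesztesy, Holden, and Nichols expressed differences of algebraic multiplicities of discrete eigenvalues through a generalized index of Dirichlet-to-Neumann maps and abstract Weyl--Titchmarsh functions. We extend their formulas to contours that may enclose essential spectrum. The difference of multiplicities is then replaced by the index of a pair of Riesz projections.

For Schr\"odinger operators with bounded complex potentials on open sets with compact boundary, and for arbitrary boundary conditions, one side of the formula exists if and only if the other does, and then they are equal. For Robin conditions on exterior Lipschitz domains both always exist. For abstract Weyl--Titchmarsh functions there is a sharp threshold: membership of the difference of the projections in a symmetrically normed ideal forces the two indices to agree, whenever they exist, if and only if the ideal does not contain $\diag(k^{-1/2})$. At the threshold, the generalized index associated with a self-adjoint extension can be any complex number.
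\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

This paper determines how far the index formulas of Behrndt, Gesztesy, Holden, and Nichols \cite{BGHN16} extend when the spectrum inside the contour is no longer discrete. We begin by describing these formulas and our results.

Let $\cL=-\Delta+q$, with $q$ bounded and complex-valued, on a bounded Lipschitz domain $\Omega\subset\bbR^n$. Let $A_D$ be the Dirichlet realization, $A_\Theta$ the Robin realization given by a bounded operator $\Theta$ in $L^2(\partial\Omega)$, and $D(\cdot)$ the Dirichlet-to-Neumann map. By \cite[Theorem~3.10]{BGHN16}, if $C$ is a small circle around $z_0$, then
\begin{equation}\label{old}
\gind_C(D(\cdot)-\Theta)=m_a(z_0;A_\Theta)-m_a(z_0;A_D).
\end{equation}
Here $m_a$ is the algebraic multiplicity, and the generalized index is
\begin{equation}\label{gind}
\gind_C(F)=\tr (L_C(F)),\qquad L_C(F)=\frac1{2\pi i}\oint_C dz\,F(z)^{-1}\ol{F'(z)}.
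\end{equation}
The abstract counterpart \cite[Theorem~4.3]{BGHN16} concerns $\Theta-M(\cdot)$, where $M(\cdot)$ is the Weyl--Titchmarsh function of a boundary triple. It requires $z_0$ to be a discrete eigenvalue or a resolvent point of each operator involved.

Suppose now that $C$ is any contour in the resolvent sets of the reference operator and the perturbed operator. It may surround a spectral band, or a Landau level together with eigenvalues accumulating at it. The corresponding Riesz projections $P$ and $Q$ can have infinite rank, and the natural replacement for \eqref{old} is
\begin{equation}\label{main}
\gind_C(F)=\ind(Q,P),
\end{equation}
where $\ind(Q,P)$ is the Fredholm index of $P\colon\ran (Q)\to\ran (P)$. The best one could hope for is that \eqref{main} holds whenever its left-hand side exists. We prove this for Schr\"odinger operators with compact boundary, and we disprove it for abstract Weyl--Titchmarsh functions.

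Section~\ref{s2} establishes \eqref{main} for general boundary maps when $Q-P$ is trace class. It also shows that the generalized index is always an integer in the finitely meromorphic setting, a point left open in \cite{BGHN16}, \cite{BGHN17}.

In Section~\ref{s3} we compare $A_D$ with an arbitrary closed realization on an arbitrary open set with compact boundary; magnetic fields are allowed. By Theorem~\ref{t3}, the left-hand side of \eqref{main} exists if and only if the right-hand side is finite, and then the two are equal. For Lipschitz domains with compact boundary, Theorem~\ref{tDN} gives
\[
\gind_C(D(\cdot)-\Theta)=\tr(Q-P)=\ind(Q,P)
\]
for every contour $C\subset\rho(A_D)\cap\rho(A_\Theta)$, in every dimension $n\ge2$.

Section~\ref{s4} treats boundary triples. Let $\fI$ be a symmetrically normed ideal. Theorem~\ref{t4} states that the condition $Q-P\in\fI$ guarantees \eqref{main}, whenever the generalized index exists, if and only if
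\begin{equation}\label{thr}
\diag\big(k^{-1/2}\big)_{k\ge1}\notin\fI.
\end{equation}
In particular, $s_k(Q-P)=o(k^{-1/2})$ is sufficient. With $O(k^{-1/2})$, the left-hand side of \eqref{main} can be any complex number while the right-hand side is zero, even for self-adjoint extensions (Theorem~\ref{tex}). At a single isolated point of the spectra of two self-adjoint extensions, no ideal condition is needed (Corollary~\ref{c4}).

We turn to earlier work. The circle of results around \eqref{old} includes dual pairs \cite{BGHN17}, Jordan chains \cite{BE21}, Birman--Schwinger operators \cite{BEG22}, and Robin-to-Robin maps \cite{CLS}; these results concern the multiplicities of individual eigenvalues. Essential spectrum is permitted in the theory of perturbation determinants \cite{MN}, which assumes a trace class resolvent difference. That assumption fails for the Dirichlet and Neumann Laplacians on smooth domains when $n\ge3$. Essential spectrum is also permitted in the formulas for spectral shift functions in \cite{BGN}, which are for self-adjoint pairs.

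Several ideas are borrowed. Studying an operator function through two Riesz projections is the state space method of Bart, Gohberg, and Kaashoek \cite{BGK79}, and for the index of a pair of projections we follow \cite{ASS94}. Bart, Ehrhardt, and Silbermann \cite{BES94}, \cite{BES04} found pathological logarithmic residues of general analytic functions, and Example~\ref{ex} is in that spirit. The sequence $k^{-1/2}$ is the known threshold for commutators with nonzero trace \cite{An77}, \cite{DFWW04}. The sufficiency of \eqref{thr} uses a theorem of Kalton \cite{Ka98}, recalled in Appendix~\ref{sA}, and the spectral symmetry of a sum of two square-zero operators (cf.\ \cite{WW91}).

Our notation is as follows. Hilbert spaces are complex and separable, and projections are bounded idempotents. We write $\cB$, $\cB_\infty$, and $\cB_p$ for the bounded, compact, and Schatten class operators, $s_k$ for singular values, and $\cB_{2,\infty}$ for the operators with $s_k=O(k^{-1/2})$. A symmetrically normed ideal is a nonzero two-sided ideal $\fI\subset\cB_\infty$ that is complete in a norm satisfying $\|K_1KK_2\|_\fI\le\|K_1\|\,\|K\|_\fI\|K_2\|$. Examples are $\cB_p$, $p\geq 1$, the ideal $\cB_{2,\infty}$, and the operators with $s_k=o(k^{-1/2})$. Membership in an ideal depends only on singular values, so we suppress the underlying space. A contour is the positively oriented boundary $C=\partial U$ of a bounded open set $U$, consisting of finitely many disjoint piecewise smooth Jordan curves.

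\section{On the Generalized Index Along a Contour}\label{s2}

\begin{definition}
For $z$ near a contour $C$, let $F(z)$ be injective operators from a Hilbert space $\cG$ to a Hilbert space $\cK$, with a common dense domain on which $F(\cdot)$ is strongly analytic. Suppose that $F'(z)$ is bounded and that $F(z)^{-1}\ol{F'(z)}$ is a continuous $\cB(\cG)$-valued function. We say that the \emph{generalized index exists} if $L_C(F)\in\cB_1$, and we then define it by \eqref{gind}.
\end{definition}

This extends \cite[Definition~2.5]{BGHN16}. In the setting considered there, non-integer values cannot occur. Recall that a function is finitely meromorphic at a point if it is meromorphic there and its principal part has coefficients of finite rank.

\begin{proposition}
Let $F(\cdot)$ be as above on a punctured disc around $z_0$, with $\cK=\cG$. Assume that $F(\cdot)^{-1}$ and $\ol{F'(\cdot)}$ are analytic, $\cB(\cG)$-valued, and finitely meromorphic at $z_0$. Then $\gind_C(F)\in\mathbb Z$ for small circles $C$ around $z_0$.
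\end{proposition}

\begin{proof}
The residue of $\ol{F'}$ vanishes on a dense set, and hence is zero. Thus $\ol{F'}$ has a finitely meromorphic primitive $K$ that vanishes at a chosen point $z_1\ne z_0$, and $F(z)=F(z_1)+K(z)$. Both
\[
W(z)=F(z)F(z_1)^{-1}=I+K(z)F(z_1)^{-1}\quad\text{and}\quad W(z)^{-1}=I-K(z)F(z)^{-1}
\]
are finitely meromorphic. Their constant Laurent coefficients are inverse to each other modulo finite rank operators, and so they are Fredholm. For such functions the argument principle of Gohberg and Sigal \cite{GS71} states that the residue of $W'W^{-1}=\ol{F'}F^{-1}$ has integer trace. The order of the two finitely meromorphic factors does not affect this trace.
\end{proof}

Next, let $P,Q$ be projections in a Hilbert space $\fH$, and set $E=Q-P$. Then $E^2$ commutes with $P$ and $Q$, and
\begin{equation}\label{E2}
QE^2=Q-QPQ,\qquad PE^2=P-PQP,\qquad E-E^2=PE+EP.
\end{equation}
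The pair $(Q,P)$ is \emph{Fredholm} if $P\colon\ran (Q)\to\ran (P)$ is a Fredholm operator. By \eqref{E2}, this holds if $E$ is compact, and $\ind(Q,P)=0$ if $\|E\|<1$. We need the following form of the trace formula in \cite{ASS94}.

\begin{lemma}\label{lpair}
Let $\fJ$ be an ideal containing $E^2$ and the finite rank operators, where $E$ is compact. Let $\tau$ be a linear functional on $\fJ$ that equals $\tr$ on finite rank operators and vanishes on $[K,K']$ for $K\in\fJ$, $K'\in\cB(\fH)$. Then $\tau(E^3)=\ind(Q,P)$.
\end{lemma}

\begin{proof}
A generalized inverse of $P\colon\ran (Q)\to\ran (P)$ yields an operator $Y=QYP$ such that $\Pi_1=Q-YPQ$ and $\Pi_2=P-PQY$ are finite rank projections with $\tr(\Pi_1-\Pi_2)=\ind(Q,P)$. By \eqref{E2},
\[
Y-QP=YE^2-\Pi_1P\in\fJ,\qquad E^3=\Pi_1-\Pi_2+[Y-QP,PQ].\qedhere
\]
\end{proof}

Both of our applications fit into the following framework.

\begin{hypothesis}\label{h2}
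Let $T$ be a linear operator in $\fH$, and let $\Gamma_0\colon\dom (T)\to\cG$ and $\Lambda\colon\dom (T)\to\cK$ be linear maps with $\ran(\Gamma_0)$ dense. Assume that
\[
A=T\uph\ker(\Gamma_0),\qquad B=T\uph\ker(\Lambda)
\]
are closed, and let $C=\partial U\subset\rho(A)\cap\rho(B)$ be a contour. For $z\in\rho(A)\cap\rho(B)$, assume that the operators
\[
\gamma(z)=\big(\Gamma_0\uph\ker(T-z)\big)^{-1},\qquad \Lambda(A-z)^{-1},\qquad \Gamma_0(B-z)^{-1}
\]
are bounded, and set $F(z)=\Lambda\gamma(z)$ on $\ran(\Gamma_0)$.
\end{hypothesis}

Since $\ker(T-z)$ is a complement of both $\dom(A)$ and $\dom(B)$ in $\dom(T)$, the operator $\gamma(z)$ is well defined and $F(z)$ maps $\ran(\Gamma_0)$ bijectively onto $\ran(\Lambda)$.

From now on, $P$ and $Q$ are the Riesz projections of $A$ and $B$ for $C$, and $E=Q-P$, $L=L_C(F)$. Fix $\mu\in(\rho(A)\cap\rho(B))\setminus\ol U$ and put
\[
a=(A-\mu)^{-1},\quad b=(B-\mu)^{-1},\quad V=b-a,\quad G=\ol{\gamma(\mu)},\quad H=\Gamma_0b.
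\]
The map $w=(z-\mu)^{-1}$ takes $U$ onto a bounded open set $U'$ with $0\notin\ol{U'}$. We abbreviate
\[
r_a=(w-a)^{-1},\quad r_b=(w-b)^{-1},\quad \langle f\rangle=\frac1{2\pi i}\oint_{\partial U'}dw\,f(w),\quad X=\langle r_br_a\rangle.
\]

\begin{lemma}\label{lrep}
Assume Hypothesis~\ref{h2}. Then $L$ is well defined, and
\begin{gather}
V=GH,\qquad L=HXG,\label{LX}\\
E=\langle r_bVr_a\rangle=\langle r_aVr_b\rangle=bX-Xa,\label{Syl}\\
QXP=(I-Q)X(I-P)=0.\label{off}
\end{gather}
If $E$ belongs to a symmetrically normed ideal, then so does $X$.
\end{lemma}

\begin{proof}
For $h\in\fH$, the vector $f=(A-z)^{-1}h-(B-z)^{-1}h$ lies in $\ker(T-z)$ and satisfies $\Lambda f=\Lambda(A-z)^{-1}h$ and $\Gamma_0f=-\Gamma_0(B-z)^{-1}h$. This gives $V=GH$ and
\[
F(z)^{-1}\Lambda(A-z)^{-1}=-\Gamma_0(B-z)^{-1}.
\]
The range of $\gamma(\zeta)-\gamma(z)$ lies in $\dom(A)$, and applying $T-z$ shows that $\gamma(\zeta)-\gamma(z)=(\zeta-z)(A-z)^{-1}\gamma(\zeta)$. Hence $F(\cdot)$ is strongly analytic, $F'(z)=\Lambda(A-z)^{-1}\gamma(z)$, and
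\[
F(z)^{-1}\ol{F'(z)}=-\Gamma_0(B-z)^{-1}\ol{\gamma(z)}.
\]
Now $I+(z-\mu)(A-z)^{-1}=wr_a$, and likewise for $B$. Therefore $\ol{\gamma(z)}=wr_aG$ and $\Gamma_0(B-z)^{-1}=wHr_b$. As $dz=-w^{-2}dw$, we obtain $L=HXG$, $P=\langle r_a\rangle$, and $Q=\langle r_b\rangle$. Integration of
\[
r_b-r_a=r_bVr_a=r_aVr_b=br_br_a-r_br_aa
\]
gives \eqref{Syl}. The function $Qr_br_aP$ is analytic outside $U'$ and is $O(w^{-2})$ at infinity, while $(I-Q)r_br_a(I-P)$ is analytic on $\ol{U'}$. This proves \eqref{off}. Since $Q(I-P)+(I-Q)P=(2Q-I)E$, it follows that $X=\langle r_b(2Q-I)Er_a\rangle$. This integral converges in every symmetrically normed ideal containing $E$.
\end{proof}

\begin{theorem}\label{t2}
Assume Hypothesis~\ref{h2} and $Q-P\in\cB_1$. Then the generalized index exists and $\gind_C(F)=\tr(Q-P)=\ind(Q,P)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lrep}, $X$ and $L$ are trace class and
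\[
\tr (L)=\tr(VX)=\tr(bX-Xa)=\tr (E).
\]
The operator $E-E^3=[QP,[P,E]]$ has trace zero, and Lemma~\ref{lpair} completes the proof.
\end{proof}

\section{Schr\"odinger Operators on Unbounded Domains and Dirichlet-to-Neumann Maps}\label{s3}

Let $\Omega\subset\bbR^n$ be open, let $q\in L^\infty(\Omega)$ be complex-valued, and let $\alpha\in C^\infty(\bbR^n;\bbR^n)$. With $\nabla_\alpha=\nabla-i\alpha$, set
\[
\cL=-\nabla_\alpha^2+q,\qquad\widetilde\cL=-\nabla_\alpha^2+\ol q.
\]
A \emph{realization} of $\cL$ is a closed operator in $L^2(\Omega)$ that acts as $\cL$ in the sense of distributions and whose domain contains $C_0^\infty(\Omega)$. Its adjoint is a realization of $\widetilde\cL$. The Dirichlet realization $A_D$ is the sum of $q$ and the Friedrichs extension of $-\nabla_\alpha^2\uph C_0^\infty(\Omega)$. For $f\in\dom(A_D)=\dom(A_D^*)$ and real $\eta\in C_0^\infty(\bbR^n)$, one has $\eta f\in\dom(A_D)$ and
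\begin{align}
A_D(\eta f)&=\eta A_Df-2\nabla\eta\cdot\nabla_\alpha f-(\Delta\eta)f,\label{Leib}\\
\|\nabla_\alpha(\eta f)\|^2&=\operatorname{Re}\big((A_D-q)f,\eta^2f\big)+\|f\nabla\eta\|^2.\label{IMS}
\end{align}

\begin{hypothesis}\label{h3}
Let $B$ be a realization of $\cL$ such that, for some real $\chi\in C_0^\infty(\bbR^n)$,
\begin{equation}\label{loc}
(1-\chi)\dom(A_D)\subset\dom(B)\cap\dom(B^*).
\end{equation}
Let $C\subset\rho(A_D)\cap\rho(B)$ be a contour, and let $T,\Gamma_0,\Lambda$ be any data satisfying Hypothesis~\ref{h2} for the pair $A=A_D$ and $B$.
\end{hypothesis}

Such data always exist. One can take the maximal realization for $T$, equip $\dom(T)$ with the graph norm, and let $\Gamma_0$ and $\Lambda$ be the quotient maps modulo $\dom(A_D)$ and $\dom(B)$.

Condition \eqref{loc} says that the Dirichlet condition is changed only in a bounded region. \emph{If $\partial\Omega$ is compact, it holds for every realization.} Indeed, take $\chi=1$ near $\partial\Omega$, and let $g=(1-\chi)f$ with $f\in\dom(A_D)$. If $\eta=1$ near the origin, then $\eta(\cdot/r)g\to g$ in the graph norm as $r\to\infty$, by \eqref{Leib}. These functions have compact support in $\Omega$ and belong to $H^2$ by interior regularity. Thus $g$ is a graph norm limit of functions in $C_0^\infty(\Omega)$.

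\begin{lemma}\label{lloc}
Assume Hypothesis~\ref{h3}. Then $Va,aV\in\cB_\infty$ and $VP,PV\in\cB_1$.
\end{lemma}

\begin{proof}
Let $1_r$ denote multiplication by the characteristic function of the ball $\mathbb B_r=\{|x|<r\}$, and extend functions on $\Omega$ by zero. For real $\eta\in C_0^\infty(\mathbb B_r)$,
\begin{equation}\label{Cac}
\|\eta f\|_{H^1_0(\mathbb B_r)}+\|A_D(\eta f)\|\le c_\eta\big(\|1_rf\|+\|1_rA_Df\|\big),\quad f\in\dom(A_D).
\end{equation}
The first term is estimated by \eqref{IMS}. For the second, use \eqref{Leib}, and apply \eqref{IMS} with a cutoff function in $C_0^\infty(\mathbb B_r)$ that equals one near the support of $\eta$. The embedding $H_0^1(\mathbb B_r)\to L^2(\mathbb B_r)$ has singular values $O(k^{-1/n})$ and so belongs to $\cB_{n+1}$. In particular, $1_ra$ is compact for every $r$.

Now let $\eta\in C_0^\infty(\mathbb B_{r+1})$ equal one on $\mathbb B_r$. The operator $A_DP$ is bounded, and \eqref{Cac} gives
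\[
\|\eta Pg\|_{H_0^1(\mathbb B_{r+1})}\le c\big(\|1_{r+1}Pg\|+\|1_{r+1}P(A_DP)g\|\big),\quad g\in L^2(\Omega).
\]
Hence $\eta P\colon L^2(\Omega)\to H^1_0(\mathbb B_{r+1})$ is bounded, and it belongs to $\cB_p$ if $1_{r+1}P$ does. Since $1_rP=1_r\eta P$, H\"older's inequality and induction show that $1_rP\in\cB_{(n+1)/j}$ for all $r$ and $j=1,\dots,n+1$. Thus $1_rP\in\cB_1$.

For $g\in L^2(\Omega)$, the operators $A_D$ and $B$ agree on $(1-\chi)ag$, so that $Vg=V(A_D-\mu)\chi ag$. If $\mathbb B_r$ contains the support of $\chi$, then \eqref{Cac} yields
\[
\|Vg\|\le c\big(\|1_rg\|+\|1_rag\|\big).
\]
Replacing $g$ by $ag$ and by $Pg$, we obtain $Va\in\cB_\infty$ and $VP\in\cB_1$. The same argument for $A_D^*$ and $B^*$ gives $V^*a^*\in\cB_\infty$ and $V^*P^*\in\cB_1$.
\end{proof}

The lemma uses boundary estimates for $A_D$ only. This is why the main theorem of this section needs no regularity of $\partial\Omega$ or of the boundary condition defining $B$.

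\begin{theorem}\label{t3}
Assume Hypothesis~\ref{h3}. Then the following are equivalent:
\begin{enumerate}
\item[$(i)$] the generalized index $\gind_C(F)$ exists;
\item[$(ii)$] $L_C(F)$ is compact;
\item[$(iii)$] the pair $(Q,P)$ is Fredholm;
\item[$(iv)$] $Q-P$ is trace class.
\end{enumerate}
If they hold, then
\begin{equation}\label{f3}
\gind_C(F)=\tr(Q-P)=\ind(Q,P).
\end{equation}
Otherwise $P\colon\ran(Q)\to\ran(P)$ is semi-Fredholm with index $+\infty$.
\end{theorem}

\begin{proof}
By \eqref{Syl} and Lemma~\ref{lloc}, the operators $EP=\langle r_bVPr_a\rangle$ and $PE=\langle r_aPVr_b\rangle$ are trace class. Hence \eqref{E2} gives
\begin{equation}\label{idem}
E-E^2\in\cB_1.
\end{equation}
It also shows that $Q\colon\ran(P)\to\ran(Q)$ is a right inverse of $P\colon\ran(Q)\to\ran(P)$ modulo compact operators. The latter operator therefore has closed range of finite codimension, which proves the last assertion.

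Theorem~\ref{t2} shows that $(iv)$ implies $(i)$ and \eqref{f3}, and clearly $(i)$ implies $(ii)$.

Assume $(ii)$, and write $\equiv$ for equality modulo $\cB_\infty$. Since $r_a-w^{-1}=w^{-1}ar_a$, Lemma~\ref{lloc} gives $r_aV\equiv w^{-1}V\equiv Vr_a$. Thus $XV=\langle r_br_aV\rangle\equiv E$, and by \eqref{idem} and \eqref{LX},
\[
E\equiv E^2\equiv XVXV=XGLH\equiv0.
\]
This implies $(iii)$.

Assume $(iii)$. The right inverse above is then also a left inverse modulo compact operators, so $QE^2\equiv0$ by \eqref{E2}. Hence $E\equiv E^3=QE^2-PE^2\equiv0$. It follows that $I-E$ is invertible modulo finite rank operators, and \eqref{idem} gives $(iv)$.
\end{proof}

We now take $\alpha=0$ and let $\Omega\subset\bbR^n$, $n\ge2$, be a bounded or unbounded Lipschitz domain with compact boundary. On the Hilbert space
\[
H^{3/2}_\Delta(\Omega)=\{f\in H^{3/2}(\Omega)\,|\,\Delta f\in L^2(\Omega)\},
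\]
the Dirichlet trace $\gamma_D$ is bounded onto $H^1(\partial\Omega)$ with kernel $\dom(A_D)$, the Neumann trace $\gamma_N$ is bounded into $L^2(\partial\Omega)$, and
\begin{equation}\label{Green}
(\cL f,g)-(f,\widetilde\cL g)=(\gamma_Df,\gamma_Ng)-(\gamma_Nf,\gamma_Dg).
\end{equation}
For bounded $\Omega$ these facts are due to \cite{GM11}, \cite{JK95} and are collected in \cite[Section~3]{BGHN16}. They carry over to unbounded $\Omega$ by writing $f=\chi f+(1-\chi)f$ with $\chi=1$ near $\partial\Omega$. The first term lives on a bounded Lipschitz domain $\Omega\cap\mathbb B_r$, and the second belongs to $H^2_0(\Omega)$.

For $z\in\rho(A_D)$, the Dirichlet-to-Neumann map in $L^2(\partial\Omega)$ is given by $D(z)\gamma_Df=\gamma_Nf$, where $f\in H^{3/2}_\Delta(\Omega)$ and $\cL f=zf$.

\begin{theorem}\label{tDN}
Let $\Theta\colon H^1(\partial\Omega)\to L^2(\partial\Omega)$ be any linear map, and let
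\[
A_\Theta=\cL\uph\{f\in H^{3/2}_\Delta(\Omega)\,|\,\gamma_Nf=\Theta\gamma_Df\}.
\]
Let $C\subset\rho(A_D)\cap\rho(A_\Theta)$ be any contour, with Riesz projections $P$ of $A_D$ and $Q$ of $A_\Theta$. Then $Q-P\in\cB_1$, the generalized index exists, and
\[
\gind_C(D(\cdot)-\Theta)=\tr(Q-P)=\ind(Q,P).
\]
\end{theorem}

\begin{proof}
The operator $A_\Theta$ has a bounded resolvent, so it is closed and is a realization. Take $T=\cL\uph H^{3/2}_\Delta(\Omega)$, $\cG=\cK=L^2(\partial\Omega)$, $\Gamma_0=\gamma_D$, and $\Lambda=\gamma_N-\Theta\gamma_D$. Then $F=D(\cdot)-\Theta$.

By the closed graph theorem, the resolvents of $A_D$, $A_D^*$, and $A_\Theta$ are bounded into $H^{3/2}_\Delta(\Omega)$. Hence $\Lambda(A_D-z)^{-1}=\gamma_N(A_D-z)^{-1}$ is bounded. By \eqref{Green},
\[
(\gamma(z)\varphi,h)=-\big(\varphi,\gamma_N(A_D^*-\ol z)^{-1}h\big),
\]
so $\gamma(z)$ is bounded. Finally, $\gamma_D(A_\Theta-z)^{-1}$ is bounded into $H^1(\partial\Omega)$, and therefore compact into $L^2(\partial\Omega)$. Thus Hypothesis~\ref{h3} holds, $L=HXG$ is compact, and Theorem~\ref{t3} applies.
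\end{proof}

For bounded $\Omega$ the projections have finite rank, and one recovers \eqref{old}.

\begin{remark}
The contour must avoid the spectrum. For $-d^2/dx^2$ on a half-line, $D(z)=(-z)^{1/2}$, and a circle around the origin gives the value $1/2$ in \eqref{gind}.

Nor can \eqref{loc} be omitted from Theorem~\ref{t3}. Let $\Omega$ consist of infinitely many disjoint unit intervals with $q=0$, and let $C$ surround the lowest Dirichlet eigenvalue. Impose on each interval the same Robin condition, close to the Dirichlet condition. Then $\|Q-P\|<1$, but $Q-P$ is not compact.
\end{remark}

\section{Closed Extensions of Symmetric Operators and the Optimal Ideal Condition}\label{s4}

Let $S$ be a densely defined closed symmetric operator in $\fH$. A boundary triple $\{\cG,\Gamma_0,\Gamma_1\}$ for $S^*$ is given by a linear surjection $(\Gamma_0,\Gamma_1)\colon\dom(S^*)\to\cG\times\cG$ with
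\[
(S^*f,g)-(f,S^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\]
We use the following standard facts (see \cite{DM91} or \cite[Appendix~A]{BGHN16}). The maps $\Gamma_0,\Gamma_1$ are bounded in the graph norm, and $A_0=S^*\uph\ker(\Gamma_0)$ is self-adjoint. For $z\in\rho(A_0)$, the operator $\gamma(z)=(\Gamma_0\uph\ker(S^*-z))^{-1}$ is an isomorphism of $\cG$ onto $\ker(S^*-z)$, and $M(z)=\Gamma_1\gamma(z)$ is the Weyl--Titchmarsh function. If $\Theta$ is closed and $B=S^*\uph\ker(\Gamma_1-\Theta\Gamma_0)$, then $z\in\rho(B)$ if and only if $0\in\rho(\Theta-M(z))$, and in this case
\begin{equation}\label{Krein}
(B-z)^{-1}-(A_0-z)^{-1}=\gamma(z)(\Theta-M(z))^{-1}\gamma(\ol z)^*.
\end{equation}

\begin{hypothesis}\label{h4}
Let $\{\cG,\Gamma_0,\Gamma_1\}$ be a boundary triple for $S^*$, let $\Theta$ be densely defined and closed in $\cG$, let $B$ be as above, and let $C\subset\rho(A_0)\cap\rho(B)$ be a contour.
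\end{hypothesis}

Hypothesis~\ref{h2} then holds with $T=S^*\uph\{f\,|\,\Gamma_0f\in\dom(\Theta)\}$ and $\Lambda=\Theta\Gamma_0-\Gamma_1$, so that $A=A_0$ and $F=\Theta-M(\cdot)$. In addition, $G$ has a bounded left inverse $G^+$. This is the only further property used in the positive results below.

\begin{theorem}\label{t4}
For a symmetrically normed ideal $\fI$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\diag(k^{-1/2})\notin\fI$.
\item[$(ii)$] Whenever Hypothesis~\ref{h4} holds, $Q-P\in\fI$, and the generalized index exists, one has
\begin{equation}\label{f4}
\gind_C(\Theta-M(\cdot))=\ind(Q,P).
\end{equation}
\item[$(iii)$] Assertion $(ii)$ holds when $C$ is a circle and $\Theta$ is bounded and self-adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(ii)$ implies $(iii)$. If $(i)$ fails, then $\cB_{2,\infty}\subset\fI$, and $(iii)$ fails by Theorem~\ref{tex}, which is proved separately below. It remains to deduce $(ii)$ from $(i)$.

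Lemma~\ref{lA} provides an ideal $\fJ\supset\cB_1$ containing all products of two elements of $\fI$, and a linear extension $\tau$ of the trace to $\fJ$ that depends only on the nonzero eigenvalues. In particular, $\tau(K_1K_2)=\tau(K_2K_1)$ whenever both products lie in $\fJ$. The operator $VX$ need not belong to $\fJ$. We evaluate $\tau$ in two ways on its diagonal part
\[
K=(I-P)VX(I-P)+PVXP.
\]

\emph{Step 1.} By Lemma~\ref{lrep}, the operators $X_+=X(I-P)=QX$ and $X_-=XP=(I-Q)X$ belong to $\fI$, and
\begin{equation}\label{Xpm}
bX_+-X_+a=Q(I-P),\qquad bX_--X_-a=-(I-Q)P.
\end{equation}
Also $Z_+=(I-P)Q=(I-P)E$ and $Z_-=P(I-Q)=-PE$ belong to $\fI$. Since $(I-P)VQ=Z_+b-aZ_+$ and $PV(I-Q)=Z_-b-aZ_-$, we have
\[
K=\sum_\pm(Z_\pm b-aZ_\pm)X_\pm\in\fJ.
\]
Using \eqref{Xpm}, \eqref{E2}, and Lemma~\ref{lpair}, we find
\begin{align*}
\tau(K)&=\sum_\pm\tau\big(Z_\pm(bX_\pm-X_\pm a)\big)\\
&=\tau\big((I-P)Q(I-P)\big)-\tau\big(P(I-Q)P\big)\\
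&=\tau\big(Q(I-P)Q\big)-\tau\big(P(I-Q)P\big)=\tau(E^3)=\ind(Q,P).
\end{align*}

\emph{Step 2.} Put $J=2P-I$, so that $J^2=I$ and $2K=VX+JVXJ$. By \eqref{LX},
\[
N_1:=VX-GLG^+=GHX(I-GG^+).
\]
As $(I-GG^+)G=0$, both $N_1$ and $N_2=JN_1J$ have square zero. Since $L\in\cB_1$, their sum $N=N_1+N_2$ belongs to $\fJ$, and
\[
\tau(N)=2\tau(K)-2\tr(L).
\]
The operator $\widetilde N=N_1-N_2$ satisfies $\widetilde NN=-N\widetilde N$ and $\widetilde N^2=-N^2$. For every $\lambda\ne0$, it therefore maps the algebraic eigenspace of $N$ at $\lambda$ injectively into the one at $-\lambda$. Thus $N$ and $-N$ have the same nonzero eigenvalues with the same multiplicities, and $\tau(N)=0$. Hence $\tr(L)=\tau(K)=\ind(Q,P)$.
\end{proof}

\begin{corollary}\label{c4}
Assume Hypothesis~\ref{h4}.
\begin{enumerate}
\item[$(i)$] If the resolvent difference of $B$ and $A_0$ is Hilbert--Schmidt, then the generalized index exists and \eqref{f4} holds.
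\item[$(ii)$] Let $B$ be self-adjoint, and let $C$ enclose just one point $z_0$ of $\sigma(A_0)\cup\sigma(B)$, of finite or infinite multiplicity. If the generalized index exists, then $Q-P\in\cB_2$ and \eqref{f4} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)$ By Lemma~\ref{lrep}, $V\in\cB_2$ implies $E,X\in\cB_2$, and so $L=G^+VXG\in\cB_1$. Apply Theorem~\ref{t4} with $\fI=\cB_2$.

$(ii)$ With $w_0=(z_0-\mu)^{-1}$ we have $aP=w_0P$ and $bQ=w_0Q$. The operator $\beta=w_0-a$ vanishes on $\ran(P)$, is invertible on $\ker(P)$, and satisfies $VQ=\beta Q$. The identities \eqref{Xpm} require no ideal condition, and the first reads $X_+\beta=Q(I-P)$. Consequently,
\[
VX\beta=\beta(I-P)Q(I-P)=\beta E^2,\qquad PVXP=P(bX-Xa)P=-PE^2.
\]
Thus $VX$ is triangular with respect to $\fH=\ker(P)\oplus\ran(P)$, with diagonal entries similar to $E^2\uph\ker(P)$ and $-E^2\uph\ran(P)$. Since $(VX)^2=GLHX$ is compact, so is $E^4$, and hence so is the self-adjoint operator $E$. By \eqref{LX}, $VX$ and $L$ have the same nonzero eigenvalues with the same multiplicities. These are absolutely summable, so $E\in\cB_2$, and Theorem~\ref{t4} applies.
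\end{proof}

\begin{remark}
Suppose that $B_1$ and $B_2$, with Riesz projections $Q_1$ and $Q_2$, both satisfy the assumptions in Theorem~\ref{t4}\,$(ii)$, and that \eqref{thr} holds. On $\ran(Q_1)$ the operators $P$ and $PQ_2$ differ by a compact operator. Hence
\[
\gind_C(\Theta_1-M(\cdot))-\gind_C(\Theta_2-M(\cdot))=\ind(Q_1,Q_2).
\]
For projections of finite rank this is the formula in \cite[Theorem~4.3]{BGHN16}.

Reversing the order of the factors in $L_C(\Theta-M(\cdot))$ produces the adjoint of $L_{C^*}(\Theta^*-M(\cdot))$, where $C^*$ is the reflection of $C$ in $\bbR$, positively oriented. So the results of this section hold for that order as well.
\end{remark}

The next theorem completes the proof of Theorem~\ref{t4}. It also shows that $\cB_2$ cannot be replaced by $\cB_{2,\infty}$ in Corollary~\ref{c4}\,$(i)$.

\begin{theorem}\label{tex}
Let $c\in\bbC$, and let $C$ be the unit circle. There exist a boundary triple and a self-adjoint operator $\Theta$ satisfying Hypothesis~\ref{h4} such that the generalized index exists and
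\[
Q-P\in\cB_{2,\infty},\qquad\ind(Q,P)=0,\qquad\gind_C(\Theta-M(\cdot))=c.
\]
For real $c$ one can take $\Theta=0$. For purely imaginary $c$ one can arrange that $V\in\cB_{2,\infty}$.
\end{theorem}

\begin{proof}
Both indices add under finite orthogonal sums. It therefore suffices to obtain all small nonzero real values with $\Theta=0$, and all small nonzero imaginary values with $V\in\cB_{2,\infty}$.

\emph{Step 1. Two commutator identities.} In $\cG=\ell^2(\mathbb N)$, with basis $e_1,e_2,\dots$, set
\[
U_0e_k=e_{2k},\qquad U_1e_k=e_{2k+1},\qquad\delta e_k=2^{-\lfloor\log_2k\rfloor/2}e_k,
\]
and let $\Pi$ be the orthogonal projection onto $\bbC e_1$. Then $\delta\in\cB_{2,\infty}$ and
\[
U_j^*U_j=I,\qquad U_0U_0^*+U_1U_1^*=I-\Pi,\qquad\delta U_j=2^{-1/2}U_j\delta,\qquad\delta\Pi=\Pi.
\]
The operators $Y_{2j+1}=U_j+U_j^*$ and $Y_{2j+2}=i(U_j-U_j^*)$, $j=0,1$, are self-adjoint with norm at most two. They satisfy
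\[
\sum_{l=1}^4Y_l^2=6I-2\Pi,\qquad\sum_{l=1}^4Y_l\delta^2Y_l=2\sum_{j=0}^1(U_j\delta^2U_j^*+U_j^*\delta^2U_j)=6\delta^2-4\Pi.
\]
Therefore
\begin{equation}\label{id1}
\sum_{l=1}^4\big(2Y_l^2\delta^2-Y_l\delta^2Y_l-\delta^2Y_l^2\big)=2\Pi.
\end{equation}
Similarly,
\begin{equation}\label{id2}
[\delta Y_1,\delta Y_2]+[\delta Y_3,\delta Y_4]=2i\sum_{j=0}^1(\delta U_j^*\delta U_j-\delta U_j\delta U_j^*)=2\sqrt2\,i\,\Pi.
\end{equation}

\emph{Step 2. A family of Weyl--Titchmarsh functions.} The function $m(z)=2+\tan z$ has no zeros or poles in $|z|\le1$, and $m,m'>0$ on $(-1,1)$. Fix sixteen of its poles $p_1,\dots,p_{16}$ and eight distinct points $x_j\in(-1,1)$, labeled by $j=(l,\sigma)$ with $1\le l\le4$, $\sigma=\pm1$. Given self-adjoint operators $u_j,v_j$ close to $I$, there are self-adjoint $C_k\in\cB(\cG)$ such that
\[
M_0(z)=m(z)I+\sum_{k=1}^{16}\frac{C_k}{p_k-z}
\]
satisfies
\[
M_0(x_j)=m(x_j)u_j^{-1},\qquad M_0'(x_j)=m'(x_j)v_j.
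\]
Indeed, this is a linear system with a real scalar $16\times16$ matrix. The matrix is invertible because a nonzero polynomial of degree at most $15$ cannot have eight double zeros. If $u_j,v_j$ are sufficiently close to $I$, then $\|C_k\|<1$ and $M_0(z)$ is boundedly invertible for $|z|\le1$. For bounded $R_j\ge0$, put
\[
M=M_0+M_1,\qquad M_1(z)=\sum_j\frac{R_j}{x_j-z}.
\]

Let $\Sigma$ consist of the points $x_j$ and the poles of $m$, and let $-R(x)$ be the residue of $M$ at $x\in\Sigma$. Then $R(x)\ge0$, and $R(x)=I$ for all but finitely many $x$. The function $M$ has the following standard realization. In $\fH=\ell^2(\Sigma;\cG)$, let $A_0$ be multiplication by $x$, and set
\[
\gamma(z)\varphi=\big((x-z)^{-1}R(x)^{1/2}\varphi\big)_{x\in\Sigma},\qquad S=A_0\uph\ker\big(\gamma(i)^*(A_0+i)\big).
\]
The operator $\gamma(i)$ is bounded below and $\ran(\gamma(i))\cap\dom(A_0)=\{0\}$. Hence $S$ is densely defined, and $\dom(S^*)=\dom(A_0)\dotplus\ran(\gamma(i))$. The maps
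\[
\Gamma_0(f+\gamma(i)\varphi)=\varphi,\qquad\Gamma_1(f+\gamma(i)\varphi)=\gamma(i)^*(A_0+i)f+M(i)\varphi
\]
form a boundary triple with $\gamma$-field $\gamma$ and Weyl--Titchmarsh function $M$, as follows from $M(z)-M(\zeta)^*=(z-\ol\zeta)\gamma(\zeta)^*\gamma(z)$. Here $C\subset\rho(A_0)$, and $P$ is the projection onto the coordinates $x_j$.

\emph{Step 3. Real values.} Fix small nonzero real numbers $\varepsilon,\varepsilon'$. For $t>0$, take $\Theta=0$ and
\[
u_j=I+\sigma\varepsilon Y_l,\qquad v_j=u_j^{-1}+\sigma\varepsilon'Y_l,\qquad R_j=t\,\frac{m(x_j)^2}{m'(x_j)}\,\delta^2.
\]
Put $K=M_0^{-1}M_1$ and $\omega=M_0^{-1}M_0'$. The function $K$ is $\cB_2$-valued, and $\|K\|<1$ on $C$ for small $t$. Then $C\subset\rho(B)$, and
\[
M^{-1}M'=\omega+\sum_{\nu=0}^\infty(-K)^\nu\big([\omega,K]+K'\big).
\]
The part of the series with $\nu\ge1$ converges uniformly on $C$ in $\cB_1$. Its integral has trace zero, because $\tr(K^\nu[\omega,K])=0$ and $\tr(K^\nu K')$ is the derivative of $\tr(K^{\nu+1})/(\nu+1)$. The integrals of $\omega$ and $K'$ vanish. By the residue theorem and \eqref{id1}, the remaining term is
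\begin{align*}
\frac1{2\pi i}\oint_Cdz\,[\omega,K]&=-t\sum_j[u_jv_j,u_j\delta^2]=-t\varepsilon'\sum_{l,\sigma}\sigma[u_jY_l,u_j\delta^2]\\
&=-2t\varepsilon\varepsilon'\sum_l\big(2Y_l^2\delta^2-Y_l\delta^2Y_l-\delta^2Y_l^2\big)=-4t\varepsilon\varepsilon'\,\Pi.
\end{align*}
Thus $L\in\cB_1$ and $\tr(L)=-4t\varepsilon\varepsilon'$.

By \eqref{Krein}, $E=(2\pi i)^{-1}\oint_Cdz\,\gamma(z)M(z)^{-1}\gamma(\ol z)^*$. If $\gamma$ is replaced by $(I-P)\gamma$ and $M$ by $M_0$, the integrand becomes analytic in $|z|\le1$. On $C$, the errors $P\gamma(z)$ and $M(z)^{-1}-M_0(z)^{-1}$ are continuous and $O(t^{1/2})$ in the norm of $\cB_{2,\infty}$. Hence $E\in\cB_{2,\infty}$ and $\|E\|<1$ for small $t$, so $\ind(Q,P)=0$.

\emph{Step 4. Imaginary values.} Take $u_j=I$ for all $j$. For $l=2,4$, take $v_j=I$ and $R_j=0$. For $l=1,3$, take
\[
v_j=I+\sigma\varepsilon Y_{l+1},\qquad R_j=m'(x_j)^{-1}(2I+\sigma Y_l).
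\]
Let $\Theta=(t\delta)^{-1}$ and $K=-t\delta M$, with $t>0$ so small that $\|K\|<1$ on $C$. Then $(\Theta-M)^{-1}=t(I+K)^{-1}\delta$ near $C$. By \eqref{Krein}, $V,E\in\cB_{2,\infty}$ and $\|E\|=O(t)$, so again $\ind(Q,P)=0$ for small $t$.

The integrand of $L$ is $\sum_{\nu\ge0}(-K)^\nu K'$. As $K$ is $\cB_3$-valued, the terms with $\nu\ge2$ contribute a trace class operator of trace zero, as in Step~3. The term with $\nu=0$ contributes nothing. For $\nu=1$, the integrals of $\delta M_0\delta M_0'$ and $\delta M_1\delta M_1'$ vanish by Cauchy's theorem, applied inside and outside $C$, respectively. Integration by parts and \eqref{id2} give
\begin{align*}
-\frac1{2\pi i}\oint_Cdz\,KK'&=-\frac{t^2}{2\pi i}\oint_Cdz\,[\delta M_1,\delta M_0']=t^2\sum_j[\delta R_j,\delta M_0'(x_j)]\\
&=2\varepsilon t^2\sum_{l=1,3}[\delta Y_l,\delta Y_{l+1}]=4\sqrt2\,i\varepsilon t^2\,\Pi.
\end{align*}
Thus $L\in\cB_1$ and $\tr(L)=4\sqrt2\,i\varepsilon t^2$. Varying $t$ and the sign of $\varepsilon$ in Steps 3 and 4 gives all the required values.
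\end{proof}

Finally, self-adjointness cannot be dropped from Corollary~\ref{c4}\,$(ii)$.

\begin{example}\label{ex}
Let $\zeta=(z-i)/(z+i)$, and let $Y_j,Z_j\in\cB(\ell^2)$, $j=3,4,5$. Put $Y(\zeta)=\sum_j\zeta^jY_j$, let $Z$ be a polynomial with $Z'(\zeta)=\sum_j\zeta^{5-j}Z_j$, and set
\[
\Phi(\zeta)=\begin{pmatrix}\zeta^6I&Z(\zeta)\\0&I\end{pmatrix}\begin{pmatrix}I&0\\Y(\zeta)&I\end{pmatrix}.
\]
For large $\kappa>0$, the function $M(z)=i\kappa I-\Phi(\zeta)$ is bounded and analytic in the upper half-plane, and $\operatorname{Im}M(z)\ge I$. By the realization theorem \cite{DM91}, \cite{LT77}, every such function is the Weyl--Titchmarsh function of a boundary triple for a densely defined symmetric operator. Take $\Theta=i\kappa I$, so that $\Theta-M(z)=\Phi(\zeta)$. Then $i\in\rho(A_0)$ is an isolated eigenvalue of $B$ of infinite multiplicity.

With $g=\zeta^{-6}Z'$ and $h=6\zeta^{-1}I+gY$, one has
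\[
\Phi^{-1}\Phi'=\begin{pmatrix}h&g\\Y'-Yh&-Yg\end{pmatrix}.
\]
Since $g$ has zero residue and $Yh$ is a polynomial, a small circle around $z=i$ gives
\[
L=\Big(6I+\sum_jZ_jY_j\Big)\oplus\Big(-\sum_jY_jZ_j\Big).
\]
Choose isometries $W_3,W_4$ with $W_3W_3^*+W_4W_4^*=I$, and let $\Psi(K)=W_3KW_3^*+W_4KW_4^*$. Take $Y_j=W_jK$ and $Z_j=W_j^*$ for $j=3,4$, and take $Y_5=-\Psi(K)$, $Z_5=I$. Then $L=(6I+2K-\Psi(K))\oplus0$. As $\Psi$ is a contraction on $\cB(\ell^2)$, the first entry can be any prescribed bounded operator. In particular, the generalized index can be any complex number, although $\ind(Q,P)=+\infty$.
\end{example}

\appendix

\section{A Spectral Extension of the Trace}\label{sA}

Let $\fH$ be infinite-dimensional. For a compact operator $K$, let $\lambda_k(K)$ be its eigenvalues, repeated according to algebraic multiplicity, ordered by nonincreasing modulus, and continued by zeros if necessary. An ideal $\fJ\subset\cB_\infty$ is \emph{geometrically stable} if $\diag((s_1(K)\cdots s_k(K))^{1/k})\in\fJ$ for all $K\in\fJ$. Let $\Com(\fJ)$ be the linear span of the commutators $[K,K']$ with $K\in\fJ$, $K'\in\cB(\fH)$.

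\begin{theorem}[{Kalton \cite[Proposition~3.2 and Theorem~3.3]{Ka98}}]\label{tK}
Every symmetrically normed ideal is geometrically stable. If $\fJ$ is geometrically stable and $K\in\fJ$, then $K\in\Com(\fJ)$ if and only if there is $K'\in\fJ$ such that
\[
|\lambda_1(K)+\dots+\lambda_k(K)|\le k\,s_k(K'),\quad k\in\mathbb N.
\]
\end{theorem}

\begin{lemma}\label{lA}
Let $\fI$ be a symmetrically normed ideal satisfying \eqref{thr}. Then there are an ideal $\fJ\supset\cB_1$, containing all products of two elements of $\fI$, and a linear functional $\tau$ on $\fJ$ with the following properties: $\tau=\tr$ on $\cB_1$, and $\tau(K)$ depends only on the nonzero eigenvalues of $K$ and their algebraic multiplicities.
\end{lemma}

\begin{proof}
We use the inequalities
\[
s_{2k-1}(K_1+K_2)\le s_k(K_1)+s_k(K_2),\qquad s_{2k-1}(K_1K_2)\le s_k(K_1)s_k(K_2).
\]
Elements of $\cB_2$ satisfy $s_k=o(k^{-1/2})$, so the symmetrically normed ideal $\fI+\cB_2$ also satisfies \eqref{thr}. By the same inequalities,
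\[
\fJ=\{K\in\cB_\infty\,|\,|K|^{1/2}\in\fI+\cB_2\}
\]
is an ideal containing $\cB_1$ and the required products. It does not contain $\diag(1/k)$, and it inherits geometric stability from $\fI+\cB_2$.

If $K\in\cB_1\cap\Com(\fJ)$, then $\tr(K)=0$, since otherwise Lidskii's theorem and Theorem~\ref{tK} would give $\diag(1/k)\in\fJ$. Hence there is a linear functional $\tau$ on $\fJ$ that equals $\tr$ on $\cB_1$ and vanishes on $\Com(\fJ)$.

Suppose that $K_1,K_2\in\fJ$ have the same nonzero eigenvalues with the same multiplicities. Choose isometries $W_1,W_2$ with $W_1W_1^*+W_2W_2^*=I$, and put $K=W_1K_1W_1^*-W_2K_2W_2^*$. The eigenvalues of $K$ can be arranged in pairs $\lambda,-\lambda$. By Weyl's inequality,
\[
|\lambda_1(K)+\dots+\lambda_k(K)|\le|\lambda_k(K)|\le(s_1(K)\cdots s_k(K))^{1/k}.
\]
Thus $K\in\Com(\fJ)$, and $\tau(K_1)-\tau(K_2)=\tau(K)=0$.
\end{proof}

\end{document}
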